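\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[A short proof of a time-asymptotic expansion]{A short proof of the pointwise time-asymptotic expansion for 1D viscous compressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koike proved that small localized solutions of the 1D barotropic compressible Navier--Stokes equations can be expanded to any finite order in higher-order diffusion waves, with a pointwise bound for the remainder. We give a short proof of this theorem under slightly weaker hypotheses. Heat kernels and nonlinear fluxes are both majorized by Poisson kernels. This makes the spatial integrals in Duhamel's formula explicit and reduces all wave interactions to one elementary lemma. From the earlier theory of the system we need only global existence in $H^5$ and the leading-order estimate of the linear Green's function.
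\end{abstract}

\maketitle

\section{Introduction}
In the Lagrangian mass coordinate, a one-dimensional viscous barotropic gas obeys
\begin{equation}\label{eq:p}
\begin{dcases}
v_t-u_x=0, & x\in\R,\ t>0,\\
u_t+p(v)_x=\nu(u_x/v)_x, & x\in\R,\ t>0,\\
(v,u)(x,0)=(v_0,u_0)(x), & x\in\R.
\end{dcases}
\end{equation}
The unknowns are the specific volume $v$ and the velocity $u$. The viscosity $\nu>0$ is constant, and the pressure $p$ is smooth with $p'<0$ and $p''(1)\neq0$.

Our aim is a short proof of Koike's theorem~\cite[Theorem~2.1]{Koike} on the long-time expansion of solutions near $(v,u)=(1,0)$. Put $c=\sqrt{-p'(1)}$ and $\kappa=p''(1)/(4c)$. The variables
\begin{equation}\label{eq:ui}
u_1=\kappa[-(v-1)+u/c],\qquad u_2=\kappa[(v-1)+u/c]
\end{equation}
travel with the speeds $\lambda_1=c$ and $\lambda_2=-c$ and carry the masses $M_i=\int_\R u_i(x,0)\,dx$. To leading order, $u_i$ is the \emph{diffusion wave} $\theta_i$ determined by
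\begin{equation}\label{eq:theta}
L_i\theta_i+\partial_x(\theta_i^2/2)=0,\qquad L_i=\partial_t+\lambda_i\partial_x-\frac\nu2\partial_x^2,
\end{equation}
and by a point mass $M_i$ at $(x,t)=(0,-1)$. Zeng~\cite{Zeng} proved this in $L^p$ for all $1\le p\le\infty$, and Liu and Zeng~\cite{LZ97} proved it pointwise.

Diffusion waves are exponentially small near $x=0$, whereas the interaction of the two families leaves algebraic tails there. Van Baalen, Popovi\'c and Wayne~\cite{vBPW} exhibited these tails by an expansion in $L^2$-based norms. Koike~\cite{Koike} introduced a hierarchy of \emph{higher-order diffusion waves} and estimated the remainder pointwise after any finite number of them.

The proof in~\cite{Koike} uses a refined expansion of Green's function and the nonlinear pointwise theory of~\cite{LZ97}. It treats the nonlinear terms in seven lemmas. These rest on ten convolution lemmas, nine of which are taken or adapted from~\cite{LZ97,KoikeRefined}. Four observations let us dispense with most of this.
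\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The remainder may decay more slowly than $|x|^{-2}$, but the flux that drives it is bounded by Poisson kernels. So is the heat kernel. Since Poisson kernels form a semigroup, each interaction reduces to an elementary integral in time (Lemma~\ref{lem:poisson}).
\item We apply Green's function to the remainder instead of the solution. A suitable finite approximation leaves a single scalar flux $F$. It is small enough that cancellation is needed only for the scalar heat kernel, and the rest of Green's function is estimated in absolute value.
\item The waves belong to classes that are graded under multiplication. Hence the terms of $F$ are sorted by counting orders, and no cubic or viscous coefficient is computed.
\item The only derivative in the bootstrap is the first, and it carries no spatial weight. Interpolation with the energy bound supplies the rest, so no nonlinear decay theorem is quoted.
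\end{enumerate}

Several ingredients are borrowed. The waves and the weights of the theorem are Koike's. Integration by parts between different characteristic speeds is the method of~\cite[Lemma~3.4]{LZ97}. We use it in the form of~\cite[Lemma~A.1]{Koike}, except that we split the time integral at a point depending on $x$ instead of at $\sqrt t$. Separating a divergence from the differentiated product of a wave and the remainder follows~\cite[Lemma~3.10]{Koike}, and our treatment of the initial data is close to the one in that paper. The linearized Cole--Hopf transformation is well known; see for instance~\cite{Kato,LWSX}. Algebraic majorants of heat kernels also have a long history; see~\cite{LW}.

Two recent works are related. Li, Wang, Song and Xu~\cite{LWSX} subtract the whole infinite hierarchy and obtain the rate $t^{-1}\log t$ in $L^\infty$. They use the wave estimates of~\cite{Koike} and more localized data, and their weight has size $t^{-3/2}$ at $x=0$. Thus their theorem neither contains nor is contained in the one proved here. Chang, Wang and Wu~\cite{CWW} obtain a pointwise expansion for the 1D Boltzmann equation.

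Section~\ref{sec:results} contains the statements and Section~\ref{sec:proof} the proofs. The convolution estimates are proved in Appendix~\ref{sec:app}.

\section{Main results}\label{sec:results}
Throughout, $i,j\in\{1,2\}$, $i'=3-i$, and $\langle x\rangle=1+|x|$.

\subsection{Higher-order diffusion waves}
Starting from $\xi_{i;0}=\theta_i/2$, let $\xi_{i;m}$ ($m\ge1$) be the bounded solution of the linear problem
\begin{equation}\label{eq:xi}
L_i\xi_{i;m}+\partial_x(\theta_i\xi_{i;m})=-\partial_x(\theta_{i'}\xi_{i';m-1}),\qquad \xi_{i;m}(x,0)=0.
\end{equation}
For $m\ge0$, put $\alpha_m=2-2^{-m-1}$, $\beta_m=\alpha_m-1/2$, and
\[
\Psi_{i;m}(x,t)=\bigl[(x-\lambda_i(t+1))^2+t+1\bigr]^{-\alpha_m/2}
+\bigl[|x-\lambda_{i'}(t+1)|^{\alpha_m}+(t+1)^{\beta_m}\bigr]^{-1}.
\]
Along the way we recover the following bound from~\cite[Proposition~2.1]{Koike}.

\begin{prop}\label{prop:xi}
If $\epsilon=\max(|M_1|,|M_2|)\le1$, then for $m\ge1$ and $k\ge0$,
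\[
|\partial_x^k\xi_{i;m}(x,t)|\le C_{m,k}\,\epsilon^{m+1}(t+1)^{-k/2}\Psi_{i;m-1}(x,t).
\]
\end{prop}

\subsection{The expansion and its pointwise remainder}
With $\gamma_i=(-1)^i\nu/(4c)$, the terms of the expansion are
\[
u_{i;1}=\xi_{i;1}+\gamma_{i'}\partial_x\theta_{i'},\qquad
u_{i;m}=\xi_{i;m}+\gamma_{i'}\partial_x\xi_{i';m-1}\quad(m\ge2).
\]
Write $\bm u_0=(v_0-1,u_0)$, $\bm u_0^-(x)=\int_{-\infty}^x\bm u_0\,dy$, and $\bm u_0^+(x)=\int_x^\infty\bm u_0\,dy$.

\begin{thm}\label{thm:main}
For each $n\ge1$ there are $\delta_n,C_n>0$ with the following property. If
\begin{equation}\label{eq:delta}
\delta\coloneqq\|\bm u_0\|_{H^5}+\sup_{x\in\R}\langle x\rangle^{\alpha_n}|\bm u_0(x)|
+\sup_{x>0}\langle x\rangle^{\beta_n}\bigl(|\bm u_0^-(-x)|+|\bm u_0^+(x)|\bigr)\le\delta_n,
\end{equation}
then the solution of~\eqref{eq:p} satisfies
\[
\biggl|\biggl(u_i-\theta_i-\sum_{m=1}^nu_{i;m}\biggr)(x,t)\biggr|\le C_n\delta\,\Psi_{i;n}(x,t)\qquad(x\in\R,\ t\ge0).
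\]
\end{thm}

As in~\cite{Koike}, global and local decay rates follow at once.

\begin{cor}
Assume~\eqref{eq:delta} and let $D_i=u_i-\theta_i-\sum_{m=1}^n\xi_{i;m}$. For $1\le p\le\infty$ and $K>0$,
\[
\|D_i(t)\|_{L^p}\le C_n\delta(t+1)^{-(\alpha_n-1/p)/2},\qquad
\sup_{|x|\le K}|D_i(x,t)|\le C_{n,K}\delta(t+1)^{-\alpha_n}.
\]
\end{cor}

\begin{proof}
Both bounds hold for $\delta\Psi_{i;n}$. They also hold for each $u_{i;m}-\xi_{i;m}$, by Proposition~\ref{prop:xi} and formula~\eqref{eq:CH} below.
\end{proof}

\begin{rem}
In~\cite[Theorem~2.1]{Koike}, $\delta$ contains the $H^6$ norm and the additional term $\sup\langle x\rangle^{5/4}|\bm u_0'|$. It is therefore at least as large as ours, and Theorem~\ref{thm:main} contains that theorem.
\end{rem}

\section{Proof}\label{sec:proof}
Fix $n\ge1$ and write $\alpha=\alpha_n\in[7/4,2)$, $\beta=\alpha-1/2$, and $\Psi_i=\Psi_{i;n}$. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $p$, $\nu$ and the indices and exponents involved, but not on $(x,t)$ or the data. Convolution is always in $x$. We set $T=t+1$ and, in integrals over $0\le s\le t$, also $S=s+1$ and $\tau=t-s$. Thus $S+\tau=T$.

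Our weights are
\begin{gather*}
d_i=\bigl[(x-\lambda_iT)^2+T\bigr]^{1/2},\qquad d=\min(d_1,d_2),\\
P_i=\sqrt T\,d_i^{-2},\qquad P=P_1+P_2,\qquad \Phi=\min(d^{-\alpha},T^{-\beta}).
\end{gather*}
We have $d\ge\sqrt T$ everywhere, and $d_i\ge cT$ where $\lambda_ix\le0$. Consequently
\begin{gather}
P\simeq\sqrt T\,d^{-2}\le T^{-1/2},\qquad P_1P_2\lesssim T^{-3/2}P,\label{eq:P}\\
\Psi_i\simeq d_i^{-\alpha}+\Phi,\qquad T^{-\alpha/2}P\le T^{1-\alpha}P\lesssim\Phi.\label{eq:Psi}
\end{gather}
The heat kernel of $L_i$ and a wider Gaussian are denoted by
\[
g_i(x,t)=(2\pi\nu t)^{-1/2}e^{-\frac{(x-\lambda_it)^2}{2\nu t}},\qquad
\Gamma_i(x,t)=t^{-1/2}e^{-\frac{(x-\lambda_it)^2}{C_0t}}.
\]
Here $C_0>2\nu$ is a fixed large constant, so that $|\partial_x^kg_i|\lesssim t^{-k/2}\Gamma_i$. Finally, let
\[
\cH_i[f](t)=\int_0^t\partial_xg_i(\tau)*f(s)\,ds.
\]
This function solves $L_i\cH_i[f]=f_x$ with zero initial value.

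\subsection{Estimates of the higher-order diffusion waves}
Let $\epsilon=\max(|M_1|,|M_2|)\le1$. The Cole--Hopf formula reads
\begin{equation}\label{eq:CH}
\theta_i=-\nu\frac{\partial_x\phi_i}{\phi_i},\qquad
\phi_i=1+(e^{M_i/\nu}-1)\int_x^\infty g_i(y,T)\,dy,\qquad L_i\phi_i=0.
\end{equation}
It shows that $|\partial_x^k\phi_i^{\pm1}|\lesssim T^{-k/2}$ and $|\partial_x^k\theta_i|\lesssim\epsilon T^{-k/2}P_i$ for all $k\ge0$.

For $q\ge1$ define
\[
w_{i,q}=\min(d_i^{-q},P_i)\quad(1\le q\le2),\qquad w_{i,q}=T^{(1-q)/2}P_i\quad(q\ge2).
\]
These weights decrease with $q$, and
\begin{equation}\label{eq:w}
w_{i,1}=P_i,\qquad T^{(1-q)/2}P_i\le w_{i,q}\le T^{-q/2},\qquad w_{i,q}w_{i,\tilde q}\le w_{i,q+\tilde q}.
\end{equation}
For the last inequality, use $d_i^{-q-\tilde q}\le T^{1-(q+\tilde q)/2}d_i^{-2}$ if $q,\tilde q\le2$, and $w_{i,\tilde q}\le T^{-\tilde q/2}$ if $q\ge2$.

We write $f\in\cA_i^q$, and call $f$ a wave of family $i$ and order $q$, if $f$ is smooth and
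\[
|\partial_x^kf|\lesssim T^{-k/2}w_{i,q},\qquad |\partial_x^kL_if|\lesssim T^{-(k+q+1)/2}P\qquad(k\ge0).
\]
The notation $f\in\epsilon\cA_i^q$ means that these bounds hold with an extra factor $\epsilon$. For example, $\theta_i\in\epsilon\cA_i^1$ by~\eqref{eq:theta}. The classes decrease as $q$ increases, and $\partial_x\cA_i^q\subset\cA_i^{q+1}$ for $q=1$ and for $q\ge2$.

\begin{lem}\label{lem:algebra}
We have
\[
\cA_i^q\cdot\cA_i^{\tilde q}\subset\cA_i^{q+\tilde q}\quad(q,\tilde q\ge1),\qquad
\cA_i^1\cdot\cA_{i'}^2\subset\cA_i^3,\qquad
\phi_{i'}\cA_i^q\subset\cA_i^q\quad(q\ge2).
\]
\end{lem}

\begin{proof}
We write out the case $k=0$; by Leibniz's rule, each $x$-derivative adds a factor $T^{-1/2}$ to every bound. The products themselves are bounded by~\eqref{eq:w}. For the first inclusion it remains to apply~\eqref{eq:w} to
\[
L_i(fh)=hL_if+fL_ih-\nu f_xh_x.
\]
For the other two, rewrite this as
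\[
L_i(fh)=hL_if+fL_{i'}h+(2\lambda_if-\nu f_x)h_x.
\]
If $f\in\cA_i^1$ and $h\in\cA_{i'}^2$, the right side is $O(T^{-2}P+T^{-1}P_1P_2)$. If $f\in\cA_i^q$ with $q\ge2$ and $h=\phi_{i'}$, it is $O(T^{-(q+1)/2}P+T^{(1-q)/2}P_1P_2)$. Both bounds suffice by~\eqref{eq:P}.
\end{proof}

For $3/2\le q<2$ put $\cB_i^q=\cA_i^q+\cA_{i'}^{2q-1}$. Since $w_{i',2q-1}=T^{3/2-q}d_{i'}^{-2}$, every $f\in\cB_i^q$ satisfies
\begin{equation}\label{eq:B}
|\partial_x^kf|\lesssim T^{-k/2}\bigl[d_i^{-q}+\min(d_{i'}^{-q},T^{1/2-q})\bigr].
\end{equation}
For $q=\alpha_m$ the bracket is comparable to $\Psi_{i;m}$. Hence the next lemma implies Proposition~\ref{prop:xi}.

\begin{lem}\label{lem:waves}
We have $\xi_{i;m}\in\epsilon^{m+1}\cB_i^{\alpha_{m-1}}$ for $m\ge1$, and $\theta_i\xi_{i;m}\in\epsilon^{m+2}\cA_i^{2\alpha_m-1}$ for $m\ge0$.
\end{lem}

\begin{proof}
For $m=0$ the claim is $\theta_i^2/2\in\epsilon^2\cA_i^2$, which follows from Lemma~\ref{lem:algebra}. Let $m\ge1$ and $q=\alpha_{m-1}$, and assume inductively that
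\[
f=-\theta_{i'}\xi_{i';m-1}\in\epsilon^{m+1}\cA_{i'}^{2q-1}.
\]
As $\xi=\xi_{i;m}$ depends linearly on $f$, we omit the factor $\epsilon^{m+1}$.

By~\eqref{eq:CH}, $L_i(\phi_iX)=\phi_i(L_iX+\theta_iX_x)$ for any $X$. The solution of~\eqref{eq:xi} is therefore
\[
\xi=\partial_x(h/\phi_i)=\phi_i^{-1}(h_x+\theta_ih/\nu),\qquad h(t)=\int_0^tg_i(\tau)*(\phi_if)(s)\,ds.
\]
Lemma~\ref{lem:algebra} gives $\phi_if\in\cA_{i'}^{2q-1}$, so Lemma~\ref{lem:heat}(c) gives $h_x-\phi_if/(2\lambda_i)\in\cA_i^q$. In particular $h_x\in\cB_i^q$. By~\eqref{eq:B}, together with $|h|\le\|h_x\|_{L^1}$ when $k=0$, we get $|\partial_x^kh|\lesssim T^{(1-q-k)/2}$ for all $k\ge0$. It follows from~\eqref{eq:w} that
\[
\eta\coloneqq\xi-\frac f{2\lambda_i}=\phi_i^{-1}\Bigl(h_x-\frac{\phi_if}{2\lambda_i}+\frac{\theta_ih}\nu\Bigr)
\]
satisfies $|\partial_x^k\eta|\lesssim T^{-k/2}w_{i,q}$. Hence $|\partial_x^k\xi|\lesssim T^{-(k+q)/2}$. Moreover,
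\[
L_i\eta=-\partial_x(\theta_i\xi)-\frac{L_{i'}f}{2\lambda_i},
\]
which gives $|\partial_x^kL_i\eta|\lesssim T^{-(k+q+1)/2}P$. Thus $\eta\in\cA_i^q$ and $\xi\in\cB_i^q$. Finally, Lemma~\ref{lem:algebra} gives $\theta_i\xi\in\epsilon(\cA_i^{q+1}+\cA_i^3)=\epsilon\cA_i^{q+1}$, and $q+1=2\alpha_m-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We take $\delta$ small and note that $\epsilon\lesssim\delta$. We quote two results. The first is the classical outcome of the energy method.

\begin{thm}[\cite{KawThesis,Kaw87}]\label{thm:energy}
If $\|\bm u_0\|_{H^5}$ is small enough, then~\eqref{eq:p} has a unique global solution with $(v-1,u)\in C([0,\infty);H^5)$ and $u_x\in L^2(0,\infty;H^5)$. It satisfies $\sup_{t\ge0}\|(v-1,u)(t)\|_{H^5}\lesssim\|\bm u_0\|_{H^5}$.
\end{thm}

In the variables~\eqref{eq:ui}, the system becomes
\begin{equation}\label{eq:system}
L_iu_i=\frac\nu2\partial_x^2u_{i'}+\partial_xN(V,Z),\qquad V=u_2-u_1,\qquad Z=\partial_x(u_1+u_2).
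\end{equation}
Here, with $v=1+V/(2\kappa)$ and suitable constants $c_1,c_2$,
\begin{equation}\label{eq:N}
\begin{split}
N(V,Z)&=-\frac\kappa c\bigl[p(v)-p(1)+c^2(v-1)\bigr]-\frac\nu2\,\frac{v-1}v\,Z\\
&=-V^2/2+c_1V^3+c_2VZ+O(V^4+V^2|Z|).
\end{split}
\end{equation}

We close the hierarchy~\eqref{eq:xi} with one extra term, chosen so that both families have the same flux. Let
\[
\zeta_i=-\cH_i[\theta_{i'}\xi_{i';n}],\qquad U_i=\theta_i+\sum_{m=1}^n\xi_{i;m}+\zeta_i,\qquad
N^*=-\sum_{j=1}^2\sum_{m=0}^n\theta_j\xi_{j;m}.
\]
Summing the equations gives $L_1U_1=L_2U_2=\partial_xN^*$. By Lemmas~\ref{lem:waves} and~\ref{lem:heat}(c), we have $\zeta_i\in\delta\cB_i^\alpha$ and $U_i\in\delta(\cA_i^1+\cA_{i'}^2)$. The approximate solution $a_i$ and the remainder $\bm r=(r_1,r_2)$ are defined by
\[
\sigma=U_2-U_1,\qquad a_i=U_i+\frac\nu{4c}\sigma_x,\qquad r_i=u_i-a_i.
\]
Since $L_1-L_2=2c\partial_x$, we have $L_i\sigma=2c\,\partial_xU_{i'}$, and so $L_ia_i=\partial_xN^*+\frac\nu2\partial_x^2U_{i'}$. Subtracting this from~\eqref{eq:system} yields
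\begin{equation}\label{eq:r}
L_ir_i=\frac\nu2\partial_x^2r_{i'}+\partial_xF,\qquad F=N(V,Z)-N^*+\frac{\nu^2}{8c}\sigma_{xx}.
\end{equation}

It is enough to prove
\begin{equation}\label{eq:goal}
|r_i|\lesssim\delta\Psi_i.
\end{equation}
Indeed,
\[
u_i-\theta_i-\sum_{m=1}^nu_{i;m}=r_i+(\zeta_i+\gamma_i\partial_xU_i)+\gamma_{i'}\partial_x(\xi_{i';n}+\zeta_{i'}).
\]
The first bracket lies in $\delta\cB_i^\alpha$, so it is $O(\delta\Psi_i)$ by~\eqref{eq:B}. The second lies in $\delta\cB_{i'}^{2\alpha-2}$, because $\alpha_{n-1}=2\alpha-2$. Its derivative is therefore bounded by a multiple of $\delta T^{-1/2}\min(T^{1-\alpha},P)\lesssim\delta\Phi$.

We bootstrap on weaker information than~\eqref{eq:goal}, together with one derivative. For $t_0\ge0$, let $E=E(t_0)$ be the smallest number $E\ge\delta$ such that, on $\R\times[0,t_0]$,
\begin{equation}\label{eq:E}
|\bm r|\le ET^{3/4-\alpha/2}d^{-3/2},\qquad
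|r_i|\le ET^{-\beta}\ \text{ where }\lambda_ix\le0,\qquad
|\bm r_x|\le ET^{-\beta}.
\end{equation}
We check in Section~\ref{sec:final} that $E$ is finite and continuous in $t_0$.

\subsubsection{Green's function and the integral equation}
Let $G$ be the fundamental matrix of the linear system $L_ir_i=\frac\nu2\partial_x^2r_{i'}$ ($i=1,2$). Put $G^*=\operatorname{diag}(g_1,g_2)$ and $\bm e=(1,1)^{\mathsf T}$. This is the second quoted result.

\begin{thm}[{\cite[Theorem~5.8]{LZ97}; see also~\cite{LZ09}}]\label{thm:G}
There are polynomial matrices $Q_l(t)$, with $Q_0\bm e=0$, such that for $k=0,1,2$ and $t>0$,
\[
\partial_x^kG(t)*\bm f=\bigl(\partial_x^kG^*(t)+R_k(t)\bigr)*\bm f+e^{-c^2t/\nu}\sum_{l=0}^kQ_l(t)\,\partial_x^{k-l}\bm f,
\]
where $|R_k|\lesssim T^{-1/2}t^{-k/2}(\Gamma_1+\Gamma_2)$.
\end{thm}

We have written the theorem in the variables~\eqref{eq:ui}. In the variables $(v-1,u)$, the matrix $Q_0$ is $\operatorname{diag}(1,0)$ and $\bm e$ is a multiple of $(0,1)^{\mathsf T}$, which explains $Q_0\bm e=0$.

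Duhamel's formula for~\eqref{eq:r} is
\begin{equation}\label{eq:duhamel}
\bm r=\cI+\cN,\qquad \cI(t)=G(t)*\bm r(0),\qquad \cN(t)=\int_0^t\partial_xG(\tau)*\bm eF(s)\,ds.
\end{equation}

\subsubsection{The initial data}
\begin{lem}\label{lem:init}
We have $|\cI_i|\lesssim\delta\Psi_i$ and $|\partial_x\cI|\lesssim\delta T^{-3/2}$.
\end{lem}

\begin{proof}
Since $U_i(0)=\theta_i(0)$, each $r_i(0)$ has integral zero. By~\eqref{eq:delta} and~\eqref{eq:CH}, we can write $\bm r(0)=\bm Y'$ with
\[
|\bm Y|\lesssim\delta\langle x\rangle^{-\beta},\qquad |\bm Y'|\lesssim\delta\langle x\rangle^{-\alpha},\qquad |\bm Y''|\lesssim\delta.
\]
Suppose first that $t\ge1$ and $|x|\le2cT$. Then $d_j\lesssim T$, and Lemma~\ref{lem:data} gives
\[
t^{-1/2}\,\Gamma_j(t)*|\bm Y|\lesssim\delta\bigl(T^{1/2}d_j^{-3}+T^{-1/2}d_j^{-\beta}\bigr)\lesssim\delta d_j^{-\alpha}.
\]
Applying Theorem~\ref{thm:G} to $\cI=\partial_xG*\bm Y$, we get
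\[
|\cI_i|\lesssim\delta\bigl(d_i^{-\alpha}+T^{-1/2}d^{-\alpha}+e^{-t/C}\bigr)\lesssim\delta\Psi_i.
\]
At all other points, $T\lesssim\langle x\rangle\simeq d_1\simeq d_2$. There the same two results, applied to $\cI=G*\bm Y'$, give $|\cI|\lesssim\delta\langle x\rangle^{-\alpha}\lesssim\delta\Psi_i$.

For the derivative, use $\partial_x\cI=G*\bm Y''$ when $t\le1$. When $t\ge1$, use $\partial_x\cI=\partial_x^2G*\bm Y$, which is $O(t^{-3/2}\|\bm Y\|_{L^1}+\delta e^{-t/C})$. Here $\|\bm Y\|_{L^1}\lesssim\delta$ because $\beta>1$.
\end{proof}

\subsubsection{The nonlinear terms}
In this part $0\le t\le t_0$ and $\Lambda=\delta+E(t_0)^2$. We split $F$ into one piece for each family and a piece that decays faster.

\begin{lem}\label{lem:flux}
We have
\begin{equation}\label{eq:Fsize}
|F|\lesssim\Lambda T^{-\alpha/2}P,\qquad |F|+|F_x|\lesssim\Lambda T^{-\beta}.
\end{equation}
Moreover, $F=F_0+F_1+F_2$, where $|F_0|\lesssim\Lambda T^{-\beta}P$ and, for $j=1,2$,
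\[
|F_j|\lesssim\Lambda T^{-\alpha/2}P_j,\qquad L_jF_j=f_j+\partial_xh_j,\qquad
|f_j|\lesssim\Lambda T^{-\alpha}P,\qquad |h_j|\lesssim\Lambda T^{-\beta}P.
\]
\end{lem}

\begin{proof}
We use repeatedly that $\beta<(1+\alpha)/2<3/2$ and $T^{-\beta}P\simeq T^{1-\alpha}d^{-2}$.

\emph{Step 1: interpolation.}
Theorem~\ref{thm:energy} and the bounds for $U_i$ give $|\partial_x^k\bm r|\lesssim\delta\le E$ for $k\le4$. Taylor's formula for a central difference gives
\[
|f'(x)|\le\ell^{-1}\sup_{|y-x|\le\ell}|f(y)|+\ell^2\|f'''\|_{L^\infty}\qquad(\ell>0).
\]
Apply this to $\bm r$ with $\ell=d^{-1/2}$, noting that $d\ge1$ is $1$-Lipschitz in $x$. Apply it also to $\bm r_x$ with $\ell=T^{-1/2}$. By~\eqref{eq:E},
\begin{equation}\label{eq:interp}
|\bm r_x|\lesssim Ed^{-1},\qquad |\bm r_{xx}|\lesssim ET^{1/2-\beta}.
\end{equation}
The geometric mean of our two bounds for $\bm r_x$ is $ET^{-\beta/2}d^{-1/2}$. Hence~\eqref{eq:E} implies
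\begin{equation}\label{eq:rr}
|\bm r|\le ET^{(1-\alpha)/2}d^{-1}\le ET^{-\alpha/2},\qquad |\bm r|^2+|\bm r||\bm r_x|\lesssim E^2T^{-\beta}P.
\end{equation}

\emph{Step 2: terms without $\bm r$.}
Let $\omega=\partial_x(a_1+a_2)$. Then $\omega=\omega_1+\omega_2$ with $\omega_j\in\delta\cA_j^2$. By Lemma~\ref{lem:waves},
\[
\sum_{m=1}^n\xi_{j;m}=\eta_j+\tilde\eta_j,\qquad \eta_j\in\delta\cA_j^{3/2},\qquad\tilde\eta_j\in\delta\cA_{j'}^2.
\]
Collecting the terms of each family, we can write $\sigma=\sigma_2-\sigma_1$ with $\sigma_j-\theta_j-\eta_j\in\delta\cA_j^\alpha$. In particular $\sigma_j\in\delta\cA_j^1$.

Expand $N(\sigma,\omega)$ by~\eqref{eq:N}. The Taylor remainder and all products involving both families are $O(\delta T^{-3/2}P)$ by~\eqref{eq:P}. Therefore
\[
N(\sigma,\omega)-N^*+\frac{\nu^2}{8c}\sigma_{xx}=A_1+A_2+O(\delta T^{-\beta}P),
\]
where
\[
A_j=-\frac12(\sigma_j-\theta_j)^2-\theta_j(\sigma_j-\theta_j-\eta_j)+\theta_j\tilde\eta_j
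+(-1)^j\Bigl(c_1\sigma_j^3+c_2\sigma_j\omega_j+\frac{\nu^2}{8c}\partial_x^2\sigma_j\Bigr).
\]
By Lemma~\ref{lem:algebra}, the second term has order $1+\alpha$ and all the others have order $3$. Thus $A_j\in\delta\cA_j^{1+\alpha}$.

\emph{Step 3: terms with $\bm r$.}
We have $V=\sigma+r_2-r_1$ and $Z=\omega+\partial_x(r_1+r_2)$, and $V,Z,\sigma,\omega$ are all $O(\delta)$. Since $\partial_ZN=O(|V|)$ and $\partial_VN(\sigma,\omega)=-\sigma+O(\sigma^2+|\omega|)$,
\[
N(V,Z)-N(\sigma,\omega)=-\sigma(r_2-r_1)+O\bigl(|\bm r|^2+(\sigma^2+|\omega|)|\bm r|+(|\sigma|+|\bm r|)|\bm r_x|\bigr).
\]
Here $|\sigma|\lesssim\delta P$ and $\sigma^2+|\omega|\lesssim\delta T^{-1/2}P$, so the error is $O(\Lambda T^{-\beta}P)$ by~\eqref{eq:E} and~\eqref{eq:rr}.

The mixed products $\sigma_jr_{j'}$ obey the same bound. Where $\lambda_jx\ge0$, this is the middle inequality of~\eqref{eq:E}. Where $\lambda_jx\le0$, we have $P_j\lesssim T^{-1/2}d^{-1}$, and~\eqref{eq:rr} gives $|\sigma_jr_{j'}|\lesssim\Lambda T^{-\alpha/2}d^{-2}\lesssim\Lambda T^{-\beta}P$. Consequently
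\[
F_j=A_j-\sigma_jr_j\quad(j=1,2),\qquad F_0=F-F_1-F_2
\]
have the stated sizes. The bounds for $|F|$ in~\eqref{eq:Fsize} follow.

\emph{Step 4: derivatives.}
By~\eqref{eq:r}, $L_jr_j=\partial_xX_j$ with $X_j=\frac\nu2\partial_xr_{j'}+F=O((E+\Lambda)T^{-\beta})$. Hence $L_jF_j=f_j+\partial_xh_j$ with
\[
h_j=-\sigma_jX_j,\qquad f_j=L_jA_j-r_jL_j\sigma_j+(X_j+\nu\partial_xr_j)\,\partial_x\sigma_j.
\]
These satisfy $|h_j|\lesssim\Lambda T^{-\beta}P$ and $|f_j|\lesssim\Lambda(T^{-1-\alpha/2}+T^{-\beta-1/2})P\lesssim\Lambda T^{-\alpha}P$.

Finally, $|V|+|Z|\lesssim ET^{-1/2}$, and~\eqref{eq:interp} gives $|V_x|+|Z_x|\lesssim ET^{1/2-\beta}$. Since $\nabla N(0,0)=0$, it follows that $|\partial_xN(V,Z)|\lesssim E^2T^{-\beta}$. Together with $|\partial_xN^*|+|\sigma_{xxx}|\lesssim\delta T^{-3/2}$, this bounds $F_x$.
\end{proof}

\begin{lem}\label{lem:nonlinear}
We have $|\cN_i|\lesssim\Lambda\Psi_i$ and $|\partial_x\cN|\lesssim\Lambda T^{-\beta}$.
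\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:heat}(a) to $F_0+F_i$ and Lemma~\ref{lem:heat}(b) to $F_{i'}$. This gives $|\cH_i[F]|\lesssim\Lambda\Psi_i$.

Next, $|R_1(\tau)|\lesssim\tau^{-\alpha/2}(\Gamma_1+\Gamma_2)(\tau)$ and $Q_0\bm e=0$. Hence Theorem~\ref{thm:G} and~\eqref{eq:Fsize} yield
\begin{align*}
|\cN_i-\cH_i[F]|&\lesssim\Lambda\sum_{j=1}^2\int_0^t(\tau S)^{-\alpha/2}\,\Gamma_j(\tau)*P(s)\,ds\\
&\quad+\Lambda\int_0^te^{-\tau/C}S^{-\alpha/2}P(x,s)\,ds.
\end{align*}
The first term is $O(\Lambda\Phi)$ by~\eqref{eq:J0} and~\eqref{eq:J2}. In the second, use $T\le(1+\tau)S$ and $d_j(x,t)\lesssim(1+\tau)d_j(x,s)$. That term is then $O(\Lambda T^{-\alpha/2}P)$, hence $O(\Lambda\Phi)$ by~\eqref{eq:Psi}.

The integrand of $\partial_x\cN$ is $\partial_xG(\tau)*\bm eF_x(s)=\partial_x^2G(\tau)*\bm eF(s)$. We use the first form for $\tau\le1$ and the second for $\tau\ge1$. As $Q_0\bm e=0$, the singular parts involve only $F$ and $F_x$. Also $\Gamma_j(\tau)*P(s)\lesssim T^{-1/2}$ by~\eqref{eq:J0}, and $\tau^{-1}\le\tau^{-\alpha/2}$ for $\tau\ge1$. Thus~\eqref{eq:Fsize} and~\eqref{eq:beta} give
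\[
|\partial_x\cN|\lesssim\Lambda\int_0^t\bigl[\tau^{-1/2}e^{-\tau/C}S^{-\beta}+T^{-1/2}(\tau S)^{-\alpha/2}\bigr]\,ds\lesssim\Lambda T^{-\beta}.\qedhere
\]
\end{proof}

\subsubsection{End of the proof}\label{sec:final}
We first show that $E$ is finite and continuous. For $K\ge1$, let $W_K=\min(\langle x\rangle,K)^\alpha$ and $m_K(t)=\|W_K\,(u_1,u_2)(t)\|_{L^\infty}$. This is bounded in $t$ by Theorem~\ref{thm:energy}. We have $W_K(x)\le\langle x-y\rangle^\alpha W_K(y)$ and $|N(V,Z)|\lesssim|V|$. So Duhamel's formula for~\eqref{eq:system} and Theorem~\ref{thm:G} give
\[
m_K(t)\le C(t_0)\Bigl(1+\int_0^t\tau^{-1/2}m_K(s)\,ds\Bigr)\qquad(0\le t\le t_0),
\]
with $C(t_0)$ independent of $K$. Apply Gronwall's inequality and let $K\to\infty$. Since $|a_i|\lesssim P$, we find that $\langle x\rangle^\alpha\bm r$ is bounded on $\R\times[0,t_0]$.

Because $\alpha>3/2$, the continuous function $d^{3/2}\bm r$ tends to zero as $|x|\to\infty$, locally uniformly in $t$. So does $\bm r_x$, by Theorem~\ref{thm:energy}. Hence $E$ is finite and continuous. Also $E(0)\lesssim\delta$.

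By~\eqref{eq:duhamel} and Lemmas~\ref{lem:init} and~\ref{lem:nonlinear},
\begin{equation}\label{eq:last}
|r_i|\lesssim(\delta+E(t_0)^2)\Psi_i,\qquad |\bm r_x|\lesssim(\delta+E(t_0)^2)T^{-\beta}\qquad(0\le t\le t_0).
\end{equation}
Now $\Psi_i\lesssim d^{-\alpha}\le T^{3/4-\alpha/2}d^{-3/2}$ everywhere, and $\Psi_i\lesssim T^{-\beta}$ where $\lambda_ix\le0$. Therefore $E(t_0)\le C(\delta+E(t_0)^2)$ with $C$ independent of $t_0$. For small $\delta$, continuity forces $E(t_0)\lesssim\delta$ for all $t_0$. Then~\eqref{eq:last} gives~\eqref{eq:goal}, and Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{Convolutions with a heat kernel}\label{sec:app}
This appendix uses only the definitions of Section~\ref{sec:proof} and the inequalities \eqref{eq:P} and~\eqref{eq:Psi}. We shall need the beta integral
\begin{equation}\label{eq:beta}
\int_0^{s_0}\tau^{-a}S^{-b}\,ds\lesssim T^{-a}(s_0+1)^{1-b}\qquad(0\le a,b<1,\ 0\le s_0\le t).
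\end{equation}
If $s_0+1\le T/2$, it holds because $\tau\ge T/2$. Otherwise, extend the integral to $0<S<T$ and rescale.

Let $\Pi_a(x)=a/(x^2+a^2)$ be the Poisson kernel, so that $\int\Pi_a\,dx=\pi$ and $\Pi_a*\Pi_b=\pi\Pi_{a+b}$. For fixed $(x,t)$ and $i$, define
\begin{gather*}
z(s)=x-\lambda_iT+2\lambda_iS=x-\lambda_{i'}T-2\lambda_i\tau,\qquad J(s)=P_i+\Pi_{\sqrt T}(z(s)),\\
s_*=\min\bigl(t,d_i/(4c)\bigr),\qquad S_*=s_*+1\simeq\min(T,d_i).
\end{gather*}
Weights without arguments are evaluated at $(x,t)$. Note that $J(t)=P$.

\begin{lem}\label{lem:poisson}
For $0\le s<t$,
\begin{equation}\label{eq:J0}
\Gamma_i(\tau)*P_i(s)\lesssim P_i,\qquad \Gamma_i(\tau)*P(s)\lesssim J(s).
\end{equation}
Moreover, for $3/2\le q<2$,
\begin{gather}
\int_0^{s_*}\tau^{-1/2}S^{1-q}J\,ds+S_*^{1-q}J(s_*)+\int_{s_*}^tS^{-q}J\,ds\lesssim w_{i,q},\label{eq:J1}\\
\int_0^t(\tau S)^{-\alpha/2}J\,ds\lesssim\Phi,\label{eq:J2}\\
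\int_0^t\tau^{-1/2}S^{-\beta}J\,ds\lesssim\Psi_i.\label{eq:J3}
\end{gather}
\end{lem}

\begin{proof}
We have $\Gamma_i(y,\tau)\lesssim\Pi_{\sqrt\tau}(y-\lambda_i\tau)$ and $P_j(y,s)=\Pi_{\sqrt S}(y-\lambda_jS)$. Since $\sqrt\tau+\sqrt S\simeq\sqrt T$, the semigroup law gives~\eqref{eq:J0}.

By the triangle inequality, $(z^2+T)^{1/2}\ge\max(1,\,d_i-2cS,\,d_{i'}-2c\tau)$. Also $|z'(s)|=2c$. Hence
\begin{equation}\label{eq:three}
J\lesssim P_i\ \text{ if }s\le\frac{d_i}{4c},\qquad
J\lesssim P\ \text{ if }\tau\le\frac{d_{i'}}{4c},\qquad
\int_0^t(J-P_i)\,ds\le\frac\pi{2c}.
\end{equation}

By~\eqref{eq:beta} and~\eqref{eq:three}, the first two terms of~\eqref{eq:J1} are bounded by multiples of $T^{-1/2}S_*^{2-q}P_i$ and $S_*^{1-q}P_i$. The third vanishes if $s_*=t$. Otherwise $S_*\simeq d_i$, and it is $O(S_*^{1-q}P_i+S_*^{-q})$. Since $S_*\gtrsim\sqrt T$, all three terms are $O(S_*^{2-q}d_i^{-2})$. This proves~\eqref{eq:J1}, because $S_*^{2-q}\lesssim\min(d_i^{2-q},\sqrt T)$.

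If neither condition in~\eqref{eq:three} holds, then $\tau S\gtrsim d_1d_2\gtrsim\max(d^2,T^{3/2})$. So the integral in~\eqref{eq:J2} is at most a multiple of
\[
P\int_0^t(\tau S)^{-\alpha/2}\,ds+(d_1d_2)^{-\alpha/2}\lesssim T^{1-\alpha}P+\min(d^{-\alpha},T^{-3\alpha/4})\lesssim\Phi,
\]
where we used $3\alpha/4\ge\beta$.

For~\eqref{eq:J3}, use $S^{-\beta}\le S^{1-\alpha}$ on $[0,s_*]$. On $[s_*,t]$, use
\[
\tau^{-1/2}S^{-\beta}=S^{-\alpha}(S/\tau)^{1/2}\le S^{-\alpha}+(\tau S)^{-\alpha/2}.
\]
The claim then follows from~\eqref{eq:J1} with $q=\alpha$ and from~\eqref{eq:J2}.
\end{proof}

\begin{lem}\label{lem:heat}
The operator $\cH_i$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $|f|\le T^{-\alpha/2}P_i+T^{-\beta}P$, then $|\cH_i[f]|\lesssim\Psi_i$.
\item Let $f,f_t,f_x,f_{xx}$ be continuous, and bounded on bounded time intervals. If
\[
|f|\le T^{1-\alpha}P,\qquad L_{i'}f=\tilde f+h_x,\qquad |\tilde f|\le T^{-\alpha}P,\qquad |h|\le T^{-\beta}P,
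\]
then $|\cH_i[f]|\lesssim\Psi_i$.
\item If $3/2\le q<2$ and $f\in\cA_{i'}^{2q-1}$, then $\cH_i[f]-f/(2\lambda_i)\in\cA_i^q$.
\end{enumerate}
In \textup{(a)} and \textup{(b)}, the conclusion at time $t$ requires the hypotheses only on $[0,t]$.
\end{lem}

\begin{proof}
(a) By~\eqref{eq:J0} and~\eqref{eq:beta}, the first part of the bound contributes a multiple of $T^{(1-\alpha)/2}P_i\le d_i^{-\alpha}$. The second part is covered by~\eqref{eq:J3}.

For (b) and (c), write $2\lambda_if_x=L_if-L_{i'}f$ and apply Duhamel's formula for $L_i$ on an interval $[s_0,t]$. This gives
\begin{equation}\label{eq:parts}
\begin{split}
\cH_i[f]-\frac f{2\lambda_i}&=\int_0^{s_0}\partial_xg_i(\tau)*f(s)\,ds-\frac1{2\lambda_i}\,g_i(t-s_0)*f(s_0)\\
&\quad-\frac1{2\lambda_i}\int_{s_0}^tg_i(\tau)*L_{i'}f(s)\,ds
\end{split}
\end{equation}
for every $s_0\in[0,t]$, where $g_i(0)*f=f$.

(b) Take $s_0=s_*$ at the given point $(x,t)$. In the term containing $h_x$, move the derivative to $g_i$ and use~\eqref{eq:J0} and~\eqref{eq:J3}. The other terms on the right are $O(d_i^{-\alpha})$ by~\eqref{eq:J0} and~\eqref{eq:J1} with $q=\alpha$. On the left, $|f|\lesssim\Phi$ by~\eqref{eq:Psi}.

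(c) Here $|\partial_x^kf|\lesssim T^{1-q-k/2}P$ and $|\partial_x^kL_{i'}f|\lesssim T^{-q-k/2}P$. Differentiate~\eqref{eq:parts} $k$ times with $s_0$ fixed, and only then take $s_0=s_*$. In each convolution, put the $k$ derivatives on the heat kernel if $\tau\ge S$ and on the other factor if $\tau<S$. Either way we gain a factor $\max(\tau,S)^{-k/2}\lesssim T^{-k/2}$. By~\eqref{eq:J0} and~\eqref{eq:J1}, the function $\eta=\cH_i[f]-f/(2\lambda_i)$ therefore satisfies $|\partial_x^k\eta|\lesssim T^{-k/2}w_{i,q}$. Finally, $L_i\eta=-L_{i'}f/(2\lambda_i)$ obeys the required bounds because $q\ge(q+1)/2$.
\end{proof}

\begin{lem}\label{lem:data}
For $q>1$ and $t>0$, we have $\Gamma_j(t)*\langle\cdot\rangle^{-q}\lesssim Td_j^{-3}+d_j^{-q}$.
\end{lem}

\begin{proof}
Let $\ell=|x-\lambda_jt|$, so that $d_j\simeq\ell+\sqrt T$. The convolution is always $O(\min(1,t^{-1/2}))$, which suffices if $\ell\le\sqrt T$. If $\ell>\sqrt T$, use $\Gamma_j(x-y,t)\lesssim t\ell^{-3}$ for $|y|\le\ell/2$ and $\langle y\rangle^{-q}\lesssim\ell^{-q}$ for $|y|>\ell/2$. In each region the other factor has bounded integral.
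\end{proof}

\end{document}
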